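# Disformal approach to the field equations of Rainbow Gravity: a no-hair theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carvalho, Lobo and Bittencourt showed that the metrics of Rainbow Gravity arise from an Abelian group of disformal operators attached to a time-like vector field. We ask when an orbit of this group solves the vacuum field equations of the theory, and prove a no-hair theorem. A stationary, asymptotically flat solution with an energy-dependent speed of light is, near infinity, either static with the vector field at rest, or a member of a two-parameter Schwarzschild family. In particular, a massive source can neither rotate nor move relative to the preferred frame. We assume neither axial symmetry, nor a horizon, nor a rate of convergence for the vector field. Without stationarity, solutions with the standard asymptotic fall-off are static near infinity, and spatially closed ones are flat or Kasner.

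## I. Introduction

A transformation of the metric is most useful when it respects a field equation. Disformal transformations do so, under suitable conditions, for the Klein–Gordon, Maxwell and Dirac equations (see [3] and references therein). Carvalho, Lobo and Bittencourt [1] represented them by a unique operator on the tangent bundle. They showed that the operators attached to a time-like field $V$ form an Abelian group, and identified the metrics of Rainbow Gravity with the images of a background metric under this group.

That identification is kinematical, as are the later extension to null vectors [4] and the algebraic classification of general disformal maps [5]. Rainbow Gravity, however, also has dynamics: Magueijo and Smolin [2] require Einstein's equations to hold at every energy. Here we determine the stationary, asymptotically flat orbits of the disformal group that meet this requirement in vacuum.

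Two rainbow versions of the Schwarzschild solution are known, built on the static frame [2] and on the free-fall frame [6]. Rainbow Kerr metrics have been proposed by analogy [7]. The closest general result we know is Ref. [8]: a deformation along an irrotational geodesic field of constant norm preserves the Ricci tensor if it solves the linearized equations. We make no such assumption on $V$. If $V$ is geodesic, the problem leads to flat slices, and conformally flat slices of Kerr have been excluded under asymptotic expansion hypotheses [9]. For a general $V$ the slices may be arbitrary static vacuum geometries, so those results do not apply.

The plan is the following. Section II splits the field equations into two systems. Section III proves the main result, Theorem 1. Section IV treats non-stationary solutions, and Sec. V draws the consequences for Rainbow Gravity.

## II. Disformal transformations: from kinematics to dynamics

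Let $(M,g)$ be a smooth, connected, four-dimensional space-time of signature $(-+++)$. Let $u$ be the future unit vector along $V$, and set $\nu=-g(u,\cdot)$ and $h=g+\nu\otimes\nu$. The disformal operator of [1] multiplies $u$ by $\sqrt{\alpha+\beta}$ and $u^\perp$ by $\sqrt\alpha$. It produces the metric

$$\widehat g=\alpha\,h-(\alpha+\beta)\,\nu\otimes\nu .\tag{1}$$

The rainbow functions enter through $\alpha=f_2^{-2}$ and $\alpha+\beta=f_1^{-2}$, so that

$$\widehat g(E)=f_2^{-2}\,g_\lambda,\qquad g_\lambda=h-\lambda\,\nu\otimes\nu,\qquad \lambda=(f_2/f_1)^2 .\tag{2}$$

Thus $\sqrt\lambda$ is the speed of light of $\widehat g(E)$. The vacuum field equations of [2] are

$$\mathrm{Ric}\big(\widehat g(E)\big)=\Lambda(E)\,\widehat g(E)\quad\text{for every }E.\tag{3}$$

As in [2], $E$ is a constant label and the frame does not depend on it. If $\lambda(E)$ is continuous and not constant, it takes infinitely many values. We need only three.

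### A. Splitting of the field equations

When $\ker\nu$ is integrable we write locally $\nu=N\,dt$ and call the surfaces $t=\text{const}$ *leaves*. On a leaf, $D$ is the connection of $h$, $K=\frac12\mathcal L_uh$ is the extrinsic curvature, and $\theta=\operatorname{tr}K$. A dot denotes $\mathcal L_u$, acting on $K$ with one index raised.

**Proposition 1.** *The following are equivalent.*

*(a) $g_\lambda$ is Einstein for three values of $\lambda>0$.*

*(b) $g_\lambda$ is Einstein for all $\lambda>0$.*

*(c) $\ker\nu$ is integrable and there are constants $\Lambda_1,\Lambda_2$ such that*

$$\operatorname{div}K=d\theta,\qquad \dot K+\theta K=\Lambda_1\mathbb 1,\qquad \theta^2-|K|^2=2\Lambda_1,\tag{4}$$

$$\mathrm{Ric}_h-N^{-1}\operatorname{Hess}N=\Lambda_2h,\qquad \Delta N=-\Lambda_2N .\tag{5}$$

*In that case $\Lambda(E)=\Lambda_1f_1^2+\Lambda_2f_2^2$.*

*Proof.* Let $e_i$ be an $h$-orthonormal frame of $\ker\nu$, and let $\omega_{ij}=\frac12d\nu(e_i,e_j)$. In the $g_\lambda$-orthonormal frame $(\lambda^{-1/2}u,e_i)$, each commutator coefficient is $\lambda^{1/2}$, $1$ or $\lambda^{-1/2}$ times a function independent of $\lambda$. The factor $\lambda^{1/2}$ accompanies only $\omega_{ij}$.

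The components $R_{00}$ and $R_{ij}$ are even in $\lambda^{1/2}$, so they are combinations of $\lambda$, $1$ and $\lambda^{-1}$. The coefficients of $\lambda$ are the usual Kaluza–Klein terms, $\omega_{kl}\omega_{kl}$ and $2\omega_{ik}\omega_{jk}$. Under (a), the quadratic polynomial $\lambda(R_{ij}+R_{00}\delta_{ij})$ has three roots and therefore vanishes. The trace of its leading coefficient is $5\omega_{kl}\omega_{kl}$, so $\ker\nu$ is integrable.

The $3+1$ decomposition now gives

$$\begin{aligned}R_{00}&=-\lambda^{-1}(\dot\theta+|K|^2)+N^{-1}\Delta N,\\ R_{0i}&=\lambda^{-1/2}(\operatorname{div}K-d\theta)_i,\\ R_{ij}&=\lambda^{-1}(\dot K+\theta K)_{ij}+(\mathrm{Ric}_h-N^{-1}\operatorname{Hess}N)_{ij}.\end{aligned}$$

Put $\Lambda_1=\dot\theta+|K|^2$ and $\Lambda_2=-\Delta N/N$. Separating powers of $\lambda$ yields (4), (5) and $\mathrm{Ric}(g_\lambda)=(\Lambda_1/\lambda+\Lambda_2)g_\lambda$. By the Bianchi identity $\Lambda_1/\lambda+\Lambda_2$ is constant for each $\lambda$, so $\Lambda_1$ and $\Lambda_2$ are constant. The same formulas show that (c) implies (b). ∎

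We call $(g,\nu)$ a **rainbow vacuum** if $g_\lambda$ is Ricci-flat for three values of $\lambda$. Then $\Lambda_1=\Lambda_2=0$, and every leaf solves the static vacuum equations with potential $N$. The rest of the paper concerns this case.

### B. The Kasner exponents

Equations (4) are those of ultra-local, or Carroll, gravity, whose evolution is known explicitly [10]. We have $|K|=|\theta|$ and $\dot\theta=-\theta^2$. On each integral curve of $u$, either $K\equiv0$, or $\theta=1/\tau$ with $\dot\tau=1$.

In the second case $P=K/\theta$ is Lie transported, and $\operatorname{tr}P=\operatorname{tr}P^2=1$. Its eigenvalues satisfy $-\frac13\le p_1\le 0\le p_2\le p_3\le1$. The three conditions $p_1=-\frac13$, $p_2=p_3=\frac23$ and $\det P=-\frac4{27}$ are equivalent. A Lie-transported eigenvector with eigenvalue $p$ has length proportional to $|\tau|^p$.

Define $T=\operatorname{sgn}(\theta)(\theta h-K)$, which equals $|\theta|(h-P)$ where $\theta\ne0$. The smooth tensor $\theta h-K$ vanishes wherever $\theta$ does. Hence $T$ is locally Lipschitz, and its derivative vanishes almost everywhere on $\{\theta=0\}$. It follows from (4) that

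$$T\ge0,\qquad \operatorname{div}T=0,\qquad \operatorname{tr}T=2|\theta|,\qquad T^{ij}K_{ij}=0 .\tag{6}$$

## III. Machinery and uniqueness of the stationary solutions

### A. A monotonicity formula

Up to sign, $T$ is the first Newton tensor of the leaf. Testing its divergence against a radial field is the idea behind Minkowski formulas [11] and the monotonicity formula for minimal surfaces. Here it singles out the rate $r^{-3/2}$.

**Proposition 2.** *Suppose that a leaf of a rainbow vacuum has an end with coordinates $x^i$, $r=|x|$, in which*

$$h=\delta+O(r^{-\varepsilon}),\qquad \operatorname{Hess}(r^2/2)=h+\varsigma K+O(r^{-\varepsilon})\tag{7}$$

*for some $\varepsilon>0$ and some function $\varsigma$. Fix any sufficiently large $R$, and let $\Theta(r)=\int_{R<|x|<r}|\theta|\,d\mathrm{vol}_h$. Then either $K=0$ for $r\ge R$, or $\liminf_{r\to\infty} r^{-3/2}\Theta(r)>0$. If $\Theta(r)=O(r^{3/2})$, then*

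$$\int_{r>R}\big(p_1+\tfrac13\big)\,r^{-3/2}\,|\theta|\,d\mathrm{vol}_h<\infty .\tag{8}$$

*Proof.* Let $n$ be the outward unit normal of the coordinate sphere $S_r$, and put

$$\Phi=r\!\int_{S_r}\!T(n,n)|Dr|\,dA,\qquad I=\int_{S_r}\!|\theta|\,dA,\qquad J=\int_{S_r}\!\big(p_1+\tfrac13\big)|\theta|\,dA .$$

The function $\Phi$ is the flux of $T(D(r^2/2))$. By (6) and (7), the divergence of this field is $2|\theta|(1+O(r^{-\varepsilon}))$. Also $0\le T(n,n)\le(1-p_1)|\theta|$. Therefore

$$\Phi'\ge2(1-Cr^{-\varepsilon})I,\qquad 0\le\Phi\le r(1+Cr^{-\varepsilon})\big(\tfrac43I-J\big).$$

After enlarging $C$, these combine to $\Phi'\ge\frac32(1-Cr^{-\varepsilon})(\Phi/r+J)$. Take $R$ with $CR^{-\varepsilon}\le\frac12$. Then

$$\Psi=r^{-3/2}\exp\!\Big(-\frac{3C}{2\varepsilon}r^{-\varepsilon}\Big)\,\Phi$$

satisfies $\Psi'\ge c\,r^{-3/2}J\ge0$ for some $c>0$.

Now $\Phi(r)-\Phi(R)$ is comparable to $\Theta(r)$. If $\theta\not\equiv0$, then $\Psi$ becomes positive and cannot decrease, which proves the first claim. If $\Theta=O(r^{3/2})$, then $\Psi$ is bounded, and integrating $\Psi'$ gives (8). ∎

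### B. Stationary flows with two equal exponents

A rainbow vacuum is *stationary* if $g$ and $\nu$ are invariant under a vector field $\xi$ with $N:=\nu(\xi)>0$. The form $\nu/N$ is then invariant, integrable and equal to one on $\xi$, so it is closed. Hence $N$ is a lapse: $\nu=N\,dt$.

Write $\xi=Nu-W$ with $W$ tangent to the leaves. Then

$$g_\lambda=-\lambda N^2dt^2+h_{ij}(dx^i-W^idt)(dx^j-W^jdt),$$

with coefficients independent of $t$. The evolution along $u$ becomes the flow of $W$ on one leaf:

$$\mathcal L_Wh=2NK,\qquad W(\theta)=-N\theta^2,\qquad \mathcal L_WP=0.\tag{9}$$

The basic example, with constants $\mu$ and $m>0$, is

$$g_\lambda=-\lambda N^2dt^2+\Big(\frac{d\varrho}{N}\mp\sqrt{\frac{2m}{\varrho}}\,dt\Big)^2+\varrho^2d\Omega^2,\qquad N^2=1-\frac{2\mu}{\varrho}.\tag{10}$$

Its $(t,\varrho)$ block has determinant $-\lambda$, and $g_{tt}=-\lambda[1-2(\mu+m/\lambda)/\varrho]$. So (10) is the Schwarzschild metric of mass $\mu+m/\lambda$, and it is a rainbow vacuum.

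**Proposition 3.** *Let $U$ be a connected open subset of a leaf of a stationary rainbow vacuum, on which $h,N,W$ are real analytic. Suppose that:*

- *$\theta>0$, $p_1=-\frac13$ and $PW=-\frac13W$ on $U$;*
- *$N_-\le N\le N_+$ on $U$, with $0<3N_+<5N_-$;*
- *the points whose forward $W$-orbits are complete in $U$ have positive measure.*

*Then, after a constant rescaling of $t$, the solution has the form (10) near each point of $U$. Moreover, $\tau$ is a constant multiple of $\varrho^{3/2}$ and $|D\varrho|$ is bounded on $U$.*

*Proof.* **Normal form.** Since $W(\tau)=N$, the field $W$ has no zeros. Put $z=1/|W|$ and $n=zW$. Then $\theta h-K=\theta(\frac13h+n^\flat\otimes n^\flat)$. The part of its divergence orthogonal to $n$ gives $D_nn=\frac13D^\perp\ln\tau$. On the other hand, $(\mathcal L_Wh)(n,X)=0$ for $X\perp n$ gives $D_nn=D^\perp\ln z$. Along $W$ we have $z\propto\tau^{1/3}$. Hence $\tau/z^3$ is constant on $U$.

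Take an analytic disc transversal to $W$, with coordinates $y$. Choose it so that the $y$ with complete forward orbits form a set $\mathcal C$ of positive area. Use flow coordinates $(s,y)$, in which $W=\partial:=\partial_s$. By (9), the tensors $\omega=z\,n^\flat$ and $q=z^{-4}(h-n^\flat\otimes n^\flat)$ are invariant under $W$. Thus

$$h=z^{-2}\omega^2+z^4q(y),\qquad \omega(\partial)=1,\qquad d\omega=F(y)\,\mathrm{vol}_q .$$

The lapse $N=W(\tau)$ is a constant multiple of $L:=z^2\partial z>0$. Equation (5) therefore reads $\operatorname{Hess}L=L\,\mathrm{Ric}_h$.

**Two first integrals.** Let $X_2,X_3$ be the lifts to $\ker\omega$ of an oriented $q$-orthonormal frame. Put $\eth=X_2+iX_3$ on scalars, and extend it to spin-weighted quantities with the connection of $q$. It is a derivation and commutes with $\partial$.

With $e=z^{-2}(X_2+iX_3)$ we have

$$D_en=(k-iw)e,\qquad k=2\partial z,\qquad w=\tfrac12Fz^{-5}.$$

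These relations and the Ricci identity for $n$ give, for any function $\phi$,

$$\begin{aligned}\operatorname{Hess}\phi(e,e)&=z^{-4}\big(\eth^2\phi-4z^{-1}\eth z\,\eth\phi\big),\\ \operatorname{Hess}\phi(e,n)&=e(n\phi)-(k-iw)\,e\phi,\\ \mathrm{Ric}_h(e,e)&=-z\operatorname{Hess}(1/z)(e,e),\\ \mathrm{Ric}_h(e,n)&=-e(k+iw)+2iw\,e(\ln z).\end{aligned}$$

The $(e,e)$ component of the static equation is

$$\eth^2L-4z^{-1}\eth z\,\eth L=L\big[z^{-1}\eth^2z-6z^{-2}(\eth z)^2\big].$$

On substituting $L=z^2\partial z$, the difference of the two sides becomes $z\,\partial(z\eth^2z)$. The $(e,n)$ component is

$$\eth(z\partial L)-2\partial z\,\eth L+2L\,\partial\eth z=-\tfrac i2z^{-5}\big(F\eth L+L\eth F-7z^{-1}FL\,\eth z\big).$$

Put $Y=z^3\eth z$, so that $\partial Y=z\eth L+L\eth z$. The left side is then $z^2\partial(z^{-2}\partial Y)$. The right side is $-\frac i2z^2\partial(z^{-8}FY-\frac14z^{-4}\eth F)$.

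Both equations therefore integrate. Let a prime denote $d/dz$ along an orbit, so that $z^2\partial=L\,d/dz$, and put $H=\frac i8\eth F$. There are analytic $A(y)$ and $B(y)$ with

$$z\,\eth^2z=A,\qquad LY'=Bz^4+H-\tfrac i2Fz^{-4}Y .\tag{11}$$

**Compatibility.** The first equation in (11) gives $\eth Y=3z^{-4}Y^2+Az^2$, and hence

$$\eth(LY')=8z^{-4}Y\,LY'-12z^{-5}LY^2+2AzL .$$

Apply $\eth$ to the second equation in (11) and eliminate $LY'$. With $Z=L+\frac{3i}8Fz^{-3}$, the result is

$$12z^{-5}ZY^2=4(B+3Hz^{-4})Y+A\big(2zL+\tfrac i2Fz^{-2}\big)-\eth H-z^4\eth B .\tag{12}$$

Take $y\in\mathcal C$. On this orbit $z\to\infty$, while $L$ stays between positive bounds whose ratio is $N_+/N_-$. The integrating factor of the linear equation for $Y$ in (11) can be chosen to tend to one.

If $B(y)\ne0$, it follows that $Y=B\,(G+o(z^5))$, where $G=\int^z\zeta^4L^{-1}d\zeta$ is comparable to $z^5$. Dividing (12) by $BY$ gives $z^{-5}LG\to\frac13$. But $\limsup z^{-5}LG\le N_+/(5N_-)<\frac13$. So $B=0$ on $\mathcal C$, and $B\equiv0$ by analyticity.

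Now $Y=O(z)$ on the complete orbits, and (12) gives $2AzL-\eth H\to0$. Thus $A$ and $\eth H$ vanish on $\mathcal C$, and hence identically. Equation (12) reduces to $ZY^2=HzY$.

Suppose $Y\ne0$ on an open set. There $Y=Hz/Z$ and $H\ne0$. Substitution in (11) gives

$$L\,z\,Z'=\tfrac i8Fz^{-3}Z .$$

The imaginary part of this equation is $-\frac98FLz^{-3}=\frac18FLz^{-3}$. So $F=0$ on that open set, and then $H=0$, a contradiction. We conclude that $\eth z=0$.

**Integration.** By analyticity, $Dz$ is parallel to $W$ throughout $U$. Since $[X_2,X_3]z=0$ and $\omega([X_2,X_3])=-F$, we get $F=0$. Locally, then, $h=dl^2+\rho(l)^2q$, with $\rho=z^2$ and $\rho_l=2L$.

By (5) the scalar curvature of $h$ vanishes. So the Gauss curvature of $q$ is $k_q=d(\rho\rho_l^2)/d\rho$. It is therefore constant, and $4L^2=k_q-\text{const}/\rho$. Letting $\rho\to\infty$ on a complete orbit shows that $k_q>0$.

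Put $\varrho=\rho/\sqrt{k_q}$. Then $\varrho_l^2=1-2\mu/\varrho$, the lapse is proportional to $\varrho_l$, and $|W|^2=1/\rho$ is proportional to $1/\varrho$. This is (10). The last two claims follow from $\tau\propto z^3$ and $\rho_l=2L$. ∎

### C. Uniqueness

Let $M=\mathbb R\times\{x\in\mathbb R^3:r>R_0\}$ and $\xi=\partial/\partial x^0$. We call $g$ *stationary and asymptotically flat with mass $m_0$* if it is invariant under $\xi$ and

$$\partial^j(g-\eta)=O(r^{-1-j})\quad(j=0,1,2),\qquad g_{00}=-1+\frac{2m_0}{r}+o(r^{-1}).$$

**Theorem 1.** *Let $(g,\nu)$ be a rainbow vacuum, with $g$ stationary and asymptotically flat. Suppose that $u$ is invariant under $\xi$ and that its components have a limit $u_\infty$ as $r\to\infty$. If $m_0=0$, suppose also that $u_\infty=\xi$.*

*Then $u_\infty=\xi$, and for some $R$ one of the following holds on $\{r>R\}$:*

*(i) $g$ is static and $u$ is parallel to $\xi$;*

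*(ii) the solution has the form (10) near every point.*

*Conversely, (i) with $g$ Ricci-flat, and (ii), are rainbow vacua.*

*Proof.* The converse follows from Proposition 1 and the remark after (10).

The end is simply connected, so $\nu=N\,d(x^0+\chi(x))$ and the leaves are graphs over it. Let $v$ be the spatial part of $u_\infty$. In the coordinates $x^i$,

$$h^{ij}=g^{ij}+u^iu^j\to\delta^{ij}+v^iv^j,\qquad W^i=Nu^i,\qquad N\to N_\infty>0 .$$

The Green function of a uniformly elliptic divergence-form operator on $\mathbb R^3$ is comparable to $1/r$ [12]. Since $\Delta N=0$, the maximum principle gives $N-N_\infty=O(1/r)$.

**Step 1: $v=0$.** For $\lambda$ near $1$, the function $f_\lambda=-g_\lambda(\xi,\xi)=-g_{00}+(\lambda-1)N^2$ is positive at large $r$. In vacuum one has $\Box_{g_\lambda}\ln f_\lambda=-|\Omega_\lambda|^2/f_\lambda^2$, where $\Omega_\lambda$ is the space-like twist of $\xi$ [13]. With $b=1-1/\lambda$, this implies

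$$\partial_i\big[\sqrt{-g}\,(g^{ij}+b\,u^iu^j)\,\partial_j\ln f_\lambda\big]\le0 .\tag{13}$$

By Caccioppoli's inequality, the functions $\ell\,(N(\ell x)-N_\infty)$ are bounded in $H^1_{\rm loc}(\mathbb R^3\setminus0)$ as $\ell\to\infty$. A subsequence converges weakly to a function $\psi=O(1/r)$. It satisfies $(\Delta_0+\partial_v^2)\psi=0$, where $\Delta_0$ is the Euclidean Laplacian.

The same rescaling of $\ln f_\lambda$ converges weakly to a positive multiple of $-m_0/r+(\lambda-1)N_\infty\psi$. The rescaled coefficients in (13) converge locally uniformly, so

$$0\ge(\Delta_0+b\,\partial_v^2)\Big[-\frac{m_0}r+(\lambda-1)N_\infty\psi\Big]=-b\,\partial_v^2\Big[\frac{m_0}r+N_\infty\psi\Big].$$

As $b$ takes both signs, $\partial_v^2(m_0/r+N_\infty\psi)=0$.

Suppose $v\neq0$. Then $m_0/r+N_\infty\psi$ is affine on the lines parallel to $v$ that miss the origin. It also decays, so it vanishes. Hence $m_0/r$ is annihilated by both $\Delta_0$ and $\Delta_0+\partial_v^2$, which forces $m_0=0$. That case was excluded by hypothesis, so $v=0$ and $N_\infty=1$.

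**Step 2: decay.** We now have $|W|^2=N^2+g_{00}=O(1/r)$, and so $h=\delta+O(1/r)$. The space-time Hessian of $r^2/2$ is $\delta_{ij}dx^idx^j+O(1/r)$. Its restriction to a leaf differs from the intrinsic Hessian by a multiple of $K$. So (7) holds with $\varepsilon=1$. Fix $R$ as in Proposition 2, large enough that $0.9\le N\le1.1$ for $r\ge R$.

By (9), $\operatorname{div}W=N\theta$, and for $a>0$

$$\operatorname{div}\frac{\theta\,W}{(\theta^2+a^2)^{1/2}}=\frac{N\theta^4}{(\theta^2+a^2)^{3/2}} .$$

Integrate this identity and let $a\to0$. It gives $0.9\,\Theta(r)\le\int_{S_R\cup S_r}|W|\,dA=O(r^{3/2})$. Thus (8) holds.

**Step 3: the case $K=0$ on $\{r>R\}$.** Here $W$ is a Killing field of $h$ that tends to zero. The curvature of $h$ is $O(r^{-3})$ by the Gauss equation. Since $W$ is a Jacobi field along geodesics, $DW\to0$ as well.

Let $W^*(r)=\sup_{|x|\ge r}|W|$. Integrating $|D^2W|\le Cr^{-3}|W|$ twice along rays from infinity gives $W^*(r)\le Cr^{-1}W^*(r)$. So $W$ vanishes for large $r$, and, being Killing, on all of $\{r>R\}$. This is case (i).

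**Step 4: escaping orbits.** Suppose now that $K\not\equiv0$. Let $\varphi_s$ be the flow of $\operatorname{sgn}(\theta)W$ on $\{\theta\ne0\}$. Along it, $|\tau|$ grows at the rate $N$. By (9), $\operatorname{div}(\theta W)=0$, so the flow preserves the measure $d\sigma=|\theta|\,d\mathrm{vol}_h$. By Proposition 2, $\sigma(\{r>R\})=\infty$.

Call a point *escaping* if its forward orbit stays in $\{r>R\}$. Such an orbit is complete, because $W$ is bounded. Every other point reaches some $y\in S_R$, after a time less than $2|\tau(y)|$. By the invariance of $\sigma$, the non-escaping points have measure at most

$$\int_{S_R}2|\tau|\,|\theta|\,|W|\,dA=2\int_{S_R}|W|\,dA<\infty .$$

Hence the escaping points have positive measure.

We claim that $p_1=-\frac13$ at almost every escaping point. Let $\mathcal A$ be a measurable set of escaping points on which $p_1+\frac13\ge a>0$ and $r\le r_0$, and on which $|\tau|$ lies in an interval of length $\frac12$. The sets $\varphi_j(\mathcal A)$, $j=0,1,2,\dots$, are disjoint. Since $|W|=O(r^{-1/2})$, we have $r^{3/2}\le r_0^{3/2}+Cj$ on $\varphi_j(\mathcal A)$. The integral (8) is therefore at least

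$$a\,\sigma(\mathcal A)\sum_{j\ge0}\big(r_0^{3/2}+Cj\big)^{-1}.$$

The series diverges, so $\sigma(\mathcal A)=0$. Countably many such sets cover the escaping points with $p_1>-\frac13$, which proves the claim.

On an escaping orbit with $p_1=-\frac13$, the component of $W$ in the eigenspace of $\frac23$ has length proportional to $|\tau|^{2/3}$. As $W$ is bounded, this component vanishes. Thus $PW=-\frac13W$ there.

**Step 5: analytic continuation.** A vacuum metric with a time-like Killing field is analytic in suitable charts [14]. The leaf is a smooth solution of the analytic second-order equation $\theta^2-|K|^2=0$. The principal part of its linearization is proportional to $T$.

The equation is thus elliptic on the open set $\mathcal O=\{r>R,\ \theta\ne0,\ p_3<1\}$. Smooth solutions of analytic elliptic equations are analytic [15], so $h$, $N$ and $W$ are analytic on $\mathcal O$.

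Some component $U$ of $\mathcal O$ contains a set of positive measure of the points found in Step 4, together with their forward orbits. On that set $\det P=-\frac4{27}$ and $PW=-\frac13W$. By analyticity both identities hold throughout $U$. After reversing time if necessary, Proposition 3 applies to $U$.

Finally, suppose that $U$ had a boundary point in $\{r>R\}$. Then some boundary point is the end of a straight segment lying in $U$. Along the segment $\varrho$ stays bounded, so $|\theta|$ stays away from zero and $p_3=\frac23$. The end point then lies in $\mathcal O$, and hence in $U$, a contradiction. So $U=\{r>R\}$, which is case (ii). ∎

## IV. Remarks on the non-stationary case

The same tools restrict solutions with no symmetry at all. The usual fall-off of asymptotically flat initial data is $K=O(r^{-1-\varepsilon})$ with $\varepsilon>\frac12$, and the next result covers it.

**Theorem 2.** *Suppose that one leaf of a rainbow vacuum has an end on which $h-\delta=O(r^{-\varepsilon})$ and $\partial h=O(r^{-1-\varepsilon})$ for some $\varepsilon>0$, and $K=o(r^{-3/2})$. Then $K=0$ near infinity, and the space-time is locally static along that part of the leaf.*

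*Proof.* Condition (7) holds with $\varsigma=0$, and $\Theta(r)=o(r^{3/2})$. So $K=0$ for large $r$ by Proposition 2. By (5), $(h,0)$ are also the Cauchy data of the static vacuum metric $-N^2dt^2+h$, with $h$ and $N$ frozen at their values on this leaf. Local uniqueness for the Cauchy problem completes the proof. ∎

The rate is sharp: the leaves of (10) have $|K|$ comparable to $r^{-3/2}$.

**Theorem 3.** *A rainbow vacuum on $I\times\Sigma$, with compact connected leaves $\{t\}\times\Sigma$, is flat or locally a Kasner space-time.*

*Proof.* The harmonic function $N$ is constant on each leaf, so we may take $N=1$. By (5) the leaves are flat. Pass to a finite cover by a torus. Differentiating $\mathrm{Ric}_h=0$ in time and using (4) gives $\Delta K=\operatorname{Hess}\theta$. The curl of $K$ is then harmonic with zero mean, so it vanishes.

The Lipschitz tensor $\widetilde K=\operatorname{sgn}(\theta)K$ is also curl-free. Its Fourier mode with wave vector $k\ne0$ is therefore a multiple of $k\otimes k$. Such modes contribute nothing to $\int[(\operatorname{tr}\widetilde K)^2-|\widetilde K|^2]=0$. Hence the mean $K_0$ of $\widetilde K$ satisfies $|K_0|=\operatorname{tr}K_0$, which is the mean of $|\widetilde K|$. Equality in the triangle inequality makes $\widetilde K$ a function times $K_0$.

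If $K_0$ has rank at least two on some leaf, the other modes vanish. Then $K$ is parallel and (4) integrates to a Kasner metric. Otherwise $K$ has rank at most one everywhere, and the Gauss and Codazzi equations show that $g$ is flat. ∎

## V. Application to Rainbow Gravity

### A. Consequences for the theory

Assume that the speed of light $f_2/f_1$ takes at least three values. Proposition 1 then shows that the cosmological constant, a free function of $E$ in [2], must be a combination of $f_1^2$ and $f_2^2$ in vacuum.

For $\Lambda=0$, the Killing field $\xi$ is twist-free in both cases of Theorem 1. A stationary source therefore has no angular momentum and no higher current multipoles. If its mass is non-zero, its rest frame is also the asymptotic frame of $V$. Thus, whatever deformed Lorentz symmetry acts on momentum space [1], the field equations tie $V$ to the source.

### B. Some examples

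**The case with $f_1=f_2$:** the rainbow metrics are constant multiples of $g$, and every vacuum metric is a solution. The hypothesis of an energy-dependent speed of light cannot be dropped.

**The case of a static source:** Eqs. (2) and (10) give a Schwarzschild metric at each energy, with mass and horizon

$$M(E)=\frac1{f_2}\Big(\mu+m\,\frac{f_1^2}{f_2^2}\Big),\qquad \varrho_H(E)=2\Big(\mu+m\,\frac{f_1^2}{f_2^2}\Big).$$

The limit $m=0$ is the solution of [2], and $\mu=0$ is that of [6]. The slicings (10) are elementary; the content of Theorem 1 is that no other moving frame occurs. For the model $f_1=(e^{E/\kappa}-1)/(E/\kappa)$, $f_2=1$ considered in [1], the mass is $\mu+m+mE/\kappa+O(E^2/\kappa^2)$.

**The case of Kerr:** for non-zero mass and spin, $\xi$ has twist near infinity. So no stationary $V$ whose unit vector has a limit at infinity makes the rainbow metrics Ricci-flat. This rules out the free-fall rainbow Kerr metric of [7] as a solution of (3) with $\Lambda=0$, for infall from rest at infinity. The other metric in [7] rescales coordinate differentials instead of an orthonormal frame. It is a rescaled Kerr metric in new coordinates and is not of the form (2).

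## VI. Concluding remarks

The disformal group of [1] maps Einstein metrics to Einstein metrics exactly when conditions (4) and (5) hold. Under the hypotheses of Theorem 1 we have found all its Ricci-flat orbits near infinity: the static vacua and the family (10). Models with an energy-dependent speed of light thus cannot describe the exterior of a stationary rotating body while keeping the field equations of [2].

Our results concern vacuum regions, with $E$ a constant label. They do not cover models in which $E$ varies with position. We have not classified the purely local solutions of (4) and (5), nor the non-stationary ones at the critical rate $K=O(r^{-3/2})$.
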